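\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={5.58in,8.5in},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introthm}{Theorem~\ref{thm:main}}
\newtheorem*{introcor}{Corollary~\ref{cor:triplane}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Dd}{\mathcal D}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{Common perturbations of bridge trisected surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meier showed that a neatly embedded surface in a trisected, compact four-manifold admits a bridge trisection filling any prescribed braiding of its boundary. We prove the corresponding uniqueness theorem: two bridge trisected surfaces that are isotopic rel-$\partial$ have a common perturbation. No deperturbations are needed, so the result also strengthens the uniqueness theorems of Meier--Zupan and Hughes--Kim--Miller for closed surfaces. We show by example that perturbation must be allowed on the patches that meet the boundary.
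\end{abstract}

\maketitle

\section{Introduction}

A decomposition into standard pieces is most useful when it comes with two theorems, one saying that it exists and one saying how any two are related. For Heegaard splittings, for bridge splittings of links~\cite{Zup}, and for trisections of closed four-manifolds~\cite{GK}, the second theorem says that any two decompositions have a \emph{common} stabilization. This article proves a theorem of that form for bridge trisections of surfaces, closed or not, in compact four-manifolds.

Let $\T$ be a trisection $X=Z_1\cup Z_2\cup Z_3$ of a compact four-manifold. A neatly embedded surface $\Ff\subset X$ is \emph{bridge trisected} if it meets each $Z_i$ in trivial disks, called \emph{patches}, and each $Z_{i-1}\cap Z_i$ in a trivial tangle. Its boundary is then braided about the open-book decomposition that $\T$ induces on $\partial X$. Meier and Zupan introduced this notion for closed surfaces~\cite{MZ17,MZ18}. The main theorem of Meier~\cite[Theorem~8.1]{M} states that every neatly embedded surface can be isotoped to be bridge trisected, with any prescribed braiding of its boundary, and that the isotopy can be taken rel-$\partial$ if the boundary is already so braided.

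An \emph{elementary perturbation} cuts one patch in two by pushing an arc of it across the core of $\T$. Isotopic bridge trisected \emph{closed} surfaces are known to be related by a sequence of such moves and their inverses. This is due to Meier and Zupan in $S^4$~\cite{MZ17} and to Hughes, Kim, and Miller in general~\cite{HKM}. There are versions for immersed surfaces~\cite{HKM2}, non-orientable four-manifolds~\cite{MN}, and multisections~\cite{AE}, all of which use inverse moves. For surfaces with boundary, uniqueness was conjectured in~\cite[Section~9]{M}, where isotopy rel-$\partial$ is singled out as the case to be understood.

Call $\Ff'$ a \emph{perturbation} of $\Ff$ if it is obtained from $\Ff$ by finitely many elementary perturbations and isotopies of $X$ that fix $\partial X$ and preserve each $Z_i$.

\begin{introthm}
Let $\T$ be a trisection of a compact, connected, orientable four-manifold $X$, and let $\Ff_0$ and $\Ff_1$ be bridge trisected with respect to $\T$. Then $\Ff_0$ and $\Ff_1$ are isotopic rel-$\partial$ if and only if they have a common perturbation.
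\end{introthm}

The surfaces may be disconnected or non-orientable, and $\partial X$ may be empty or disconnected. Together with Meier's theorem, this says that the bridge trisections of a surface filling a given braid form a nonempty \emph{directed} set. To our knowledge, the existence of a common perturbation is new even for closed surfaces in $S^4$. In the four-ball we obtain the following diagrammatic statement.

\begin{introcor}
Suppose two tri-plane diagrams describe surfaces in $B^4$ that are isotopic through surfaces with braided boundary. Then, after each is perturbed, they are related by tri-plane moves.
\end{introcor}

Two comments on the relation to~\cite[Conjecture~9.12]{M} are in order. First, the interior moves proposed there allow a patch meeting $\partial X$ to be cut only next to a bridge point. We show in Proposition~\ref{prop:vertical} that these moves are not enough for a fixed braid, so we allow all patches to be cut in the same way. Second, that conjecture also allows the trisection and the braid type to change. We do not treat those changes. With the enlarged move, our theorem settles the case of a fixed trisection and a fixed braid, in a stronger form than was conjectured.

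For links, a sequence of perturbations and deperturbations gives a common perturbation at once, because perturbing a given component is a well-defined operation. A perturbation of a surface depends on a choice of spanning disks and of an arc in them, so that argument is not available. Our replacement is Lemma~\ref{lem:confluence}, which shows that band slides and band swims can be absorbed into the addition of cancelling bands.

The passage between bridge trisections and banded links comes from~\cite{MZ17,MZ18}. The band moves are those of Yoshikawa~\cite{Yos}, proved complete for closed surfaces in~\cite{Swe,KK,HKM}; see~\cite{BDF} for a version for ribbon surfaces. We prove the relative version that we need using the embedded Morse theory of Perron and Sharpe, as developed by Borodzik and Powell~\cite{BP}, in the spirit of Laudenbach's proof of the Reidemeister--Singer theorem~\cite{Lau}.

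Section~\ref{sec:prelim} fixes definitions, and Section~\ref{sec:morse} develops the Morse theory. Section~\ref{sec:banded} shows that banded graphs of isotopic surfaces have a common expansion. Section~\ref{sec:lift} realizes expansions by perturbations, and Section~\ref{sec:proof} proves the results stated above.

\section{Preliminaries}\label{sec:prelim}

\subsection{Some conventions}
Everything is smooth, and corners are rounded without comment. Unless we say otherwise, isotopies are ambient and fix the boundary, and submanifolds being compared agree near the boundary. We follow the notation of~\cite{M}. In particular, lensed cobordisms are indented along the binding whenever we put a Morse function on them~\cite[Remark~2.2]{M}.

\subsection{Bridge splittings}
Let $N=A\cup_\Sigma C$ be a Heegaard splitting of a compact, connected, orientable three-manifold into compressionbodies. The surface $\Sigma$ may have boundary, and $\partial_-A$ and $\partial_-C$ may be disconnected or contain spheres. A \emph{$\Sigma$--isotopy} is an isotopy preserving $\Sigma$ setwise. Fix a Morse function $h\colon N\to[-1,1]$ with $h^{-1}(0)=\Sigma$, equal to $-1$ on $\partial_-A$ and to $1$ on $\partial_-C$, and a product on the rest of $\partial N$. We require its critical points of index at most one to lie in $A$ and the others to lie in $C$.

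A neatly embedded one-manifold $T$ with ends on $\partial_-A\cup\partial_-C$ is in \emph{bridge position} if, after a $\Sigma$--isotopy, $h|_T$ is Morse with all minima in $A$ and all maxima in $C$. Equivalently, $T\cap A$ and $T\cap C$ are trivial tangles. Each strand is then \emph{vertical}, with no critical point, or \emph{flat}, with one. As usual, this does not depend on $h$, since any two spines of a compressionbody are related by edge slides~\cite{ST}, which can be kept off the tangle. The points of $T\cap\Sigma$ are the \emph{bridge points}.

A \emph{finger perturbation} replaces a short arc through a bridge point with a planar zigzag crossing $\Sigma$ three times. We use the same term for a finite sequence of these moves.

\begin{lemma}\label{lem:finger}
Up to $\Sigma$--isotopy, a single finger perturbation depends only on the component of $T$ to which it is applied. Hence, having a common finger perturbation is an equivalence relation.
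\end{lemma}

\begin{proof}
Consecutive bridge points on a component are the ends of a flat strand. Shrink this strand along a bridge disk until it is small and planar. Perturbing at either end then gives the same planar arc crossing $\Sigma$ four times. So an iterated finger perturbation is determined by the number of moves made on each component, and the second claim follows.
\end{proof}

\subsection{Bridge trisections and their perturbations}
Let $\T$ be a trisection of $X$ in the sense of~\cite[Definition~2.18]{M}. It has sectors $Z_i$, arms $H_i=Z_{i-1}\cap Z_i$, core $\Sigma$, pages $P_i=H_i\cap\partial X$, spreads $Y_i=Z_i\cap\partial X$, and binding $\partial\Sigma$.

Suppose that $\partial\Ff$ is braided, that each $\Tt_i=\Ff\cap H_i$ is a trivial tangle, and that each $\Dd_i=\Ff\cap Z_i$ is a collection of boundary-parallel disks. A patch is \emph{flat} if it misses $\partial X$ and \emph{vertical} if it meets $\partial X$ in one strand of $\beta_i=\Ff\cap Y_i$. Every patch is required to be of one of these kinds. A \emph{polygon system} for $Z_i$ consists of the following.
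\begin{enumerate}
\item Disjoint bridge disks for the strands of $\Tt_i$, and likewise for $\Tt_{i+1}$. For a flat strand, this is a disk cobounded by the strand and an arc in $\Sigma$, its \emph{shadow}. For a vertical strand, it is a triangle whose sides are the strand, a shadow in $\Sigma$, and an arc in the page, the last two meeting on the binding.
\item Disjoint polygons in $\Sigma$, one for each patch of $\Dd_i$, whose sides are the shadows of the strands bounding that patch. The polygon of a vertical patch has one vertex on the binding. The arcs in $P_i$ and $P_{i+1}$ ending at this vertex correspond under a product structure on $Y_i$ in which $\beta_i$ is vertical.
\end{enumerate}
The polygons, the bridge disks, and the products over the page arcs fit together to give disjoint \emph{spanning disks} for $\partial\Dd_i$ in $\partial Z_i$.

We call $\Ff$ \emph{bridge trisected} if each sector has a polygon system. This is the standardness condition of~\cite[Subsections~2.7 and~5.1]{M}. Remark~\ref{rmk:standard} shows that nothing is lost by including it. The triple $(\Tt_1,\Tt_2,\Tt_3)$ is the \emph{spine} of $\Ff$. We use two known facts.
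\begin{itemize}
\item[(F1)] Boundary-parallel disk systems in $Z_i$ with the same boundary are isotopic rel-$\partial$ (\cite[Lemma~2.3]{MZ18}, \cite[Proposition~2.13]{M}). So the spine determines $\Ff$ up to isotopy preserving the sectors.
\item[(F2)] After an isotopy rel-$\partial$, the standard Morse function on $Z_i$ has one critical point, a minimum, on each flat patch and none on the vertical patches (\cite[Lemma~2.14]{M} and the paragraph following it).
\end{itemize}

\begin{definition}\label{def:pert}
Choose a polygon system for $Z_i$ and a chord of one polygon joining a shadow of $\Tt_i$ to a shadow of $\Tt_{i+1}$. Extend the chord through the two adjacent bridge disks to the strands, and thicken it within the spanning disk to a band $\delta$. Tilt $\delta$ so that it crosses $\Sigma$ in a single short arc $s$ joining its two long sides. We call $\delta$, or its image under any $\Sigma$--isotopy, a \emph{perturbing band}. The associated \emph{elementary perturbation} surgers $\Tt_i\cup\Tt_{i+1}$ along $\delta$, and adds to $\Tt_{i+2}$ a copy of $s$ pushed into $H_{i+2}$.
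\end{definition}

For flat patches, this is the move of~\cite[Section~5]{MZ18}, called Whitney perturbation in~\cite{M}. If the chord cuts off a single bridge point $x$, it is the \emph{finger $i$--perturbation} of~\cite{M}. That move is local, and replaces $x$ with three points $x,x',x''$. Both $\Tt_i$ and $\Tt_{i+1}$ gain a small strand from $x$ to $x'$, and their old strands now end at $x''$. The tangle $\Tt_{i+2}$ gains a small strand from $x'$ to $x''$.

\begin{lemma}\label{lem:pert}
An elementary perturbation yields the spine of a bridge trisected surface that is isotopic to $\Ff$ rel-$\partial$.
\end{lemma}

\begin{proof}
The argument is the same as in the closed case. By (F1), we may take $\Dd_i$ to be the spanning disks pushed into $Z_i$. The core of $\delta$ is then joined to $\Ff$ by a disk, and a Whitney move across this disk changes the spine as described. The new patches in $Z_i$ are parallel to the spanning disks cut along $\delta$. The patches in the other sectors are only extended by a finger, so they remain boundary-parallel.

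Cutting the polygon along the chord gives a polygon system for $Z_i$, in which each of the two pieces has one new vertex. For $j\neq i$, the one-manifold $\Tt_j\cup\Tt_{j+1}$ changes by pushing a strand across $\Sigma$ along an arc in a bridge disk. This is a finger perturbation. Performed at a corner of a polygon, it simply adds two vertices to that polygon.
\end{proof}

\subsection{The Morse function of a trisection}
Thicken $H_1$ to $H_1\times[3/2,5/2]$, and take bridge trisected surfaces to be products there. By \cite[Lemma~13]{GK} and \cite[Lemma~8.2]{M}, there is a self-indexing Morse function $\Phi\colon X\to[0,4]$ with
\[
\Phi^{-1}[0,3/2]=Z_1,\qquad \Phi^{-1}[3/2,5/2]=(H_1\times I)\cup Z_2,\qquad \Phi^{-1}[5/2,4]=Z_3 .
\]
It is standard on $Z_1$ and, upside down, on $Z_3$. The 2--handles are attached along a link $K$ lying in a spine of $H_2$, with dual link $K^*\subset H_3$. The boundary of $X$ consists of a bottom $Y_1$, a top $Y_3$, and a vertical side containing $Y_2$. Our surfaces will all have the same braided boundary, and we fix a gradient for which this braid is a union of flow lines on the side.

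The flow identifies $H_2\setminus\nu(K)$ with $H_3\setminus\nu(K^*)$. Call this compressionbody $C$, and set
\[
M=H_1\cup_\Sigma C,\qquad M_-=H_1\cup_\Sigma H_2,\qquad M_+=H_1\cup_\Sigma H_3 .
\]
Thus, $M$ is the exterior of $K$ in $M_-$ and of $K^*$ in $M_+$. We also use the flow to identify $\Phi^{-1}(2)$, less a neighborhood of its critical points, with $M$. Turning $\Phi$ upside down exchanges $Z_1$ with $Z_3$ and $M_-$ with $M_+$. Arguments ``by symmetry'' refer to this exchange.

\section{Embedded Morse theory in families}\label{sec:morse}

We treat two cases at once. Let $(V,h)$ be either $(N,h)$, with $n=3$ and \emph{middle level} $0$, or $(X,\Phi)$, with $n=4$ and middle level $2$. Let $S\subset V$ be neatly embedded of codimension two.

Call $S$ \emph{Morse} if it misses the critical points of $h$, and $h|_S$ is Morse with no critical points near the boundary. A \emph{Morse isotopy} is an isotopy through such submanifolds. The critical points of $h$ and of $h|_S$ are called \emph{zeros}. A critical point of $h$ of index $k$ has \emph{weight} $k$, and one of $h|_S$ has weight $k+1$. We call $S$ \emph{normal} if the zeros of weight less than, equal to, and greater than $n/2$ lie below, on, and above the middle level, respectively. For $n=3$, a normal one-manifold is in bridge position. For $n=4$, a normal surface has its minima below level $2$, its saddles on it, and its maxima above it.

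\subsection{Rearrangement}
Let $S$ be Morse. As in~\cite[Section~3]{BP}, an \emph{adapted} vector field $\xi$ is one that is tangent to $S$ and to the side of $V$, satisfies $\xi h>0$ away from the zeros, and is a fixed gradient near the critical points of $h$. Near each critical point $p$ of $h|_S$, we require coordinates $(x,y,z)\in\R^{n-2}\times\R\times\R$ with
\[
S=\{y=z=0\},\qquad h=h(p)+Q(x)+y,\qquad \xi=(\nabla Q,\ y^2+z^2,\ 0),
\]
where $Q$ is a diagonal quadratic form. Such fields exist, and they can be chosen smoothly along a Morse isotopy. The ascending and descending sets of $p$ are half-spaces with boundary in $S$.

In a regular level, the ascending set of a zero $p$ has dimension $n-1-\wt(p)$, and the descending set of a zero $q$ has dimension $\wt(q)-1$. So the space of trajectories from $p$ to $q$ has expected dimension $\wt(q)-\wt(p)-1$. The same count holds inside $S$. Transversality is achieved in the usual way, by altering $\xi$ in thin slabs using isotopies of the level sets that preserve $S$. Thus, along a \emph{generic} path $(S_t,\xi_t)$, no trajectory decreases weight. Trajectories between zeros of equal weight occur one at a time, transversely in $t$, at finitely many interior times.

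An \emph{ordering} for $(S,\xi)$ is a function $h'$ on $V$ such that
\begin{enumerate}
\item $\xi h'>0$ away from the zeros;
\item $h'-h$ is locally constant near the zeros; and
\item $h'=h$ near $\partial V$ and near the critical points of $h$.
\end{enumerate}
The orderings form a convex set containing $h$, and they all have the same critical points. Given a path $h_s$ of orderings with $h_0=h$, the flow $\psi_s$ of $-(\partial_sh_s)\nabla h_s/|\nabla h_s|^2$ satisfies $h_s\circ\psi_s=h$. We call $S'=\psi_1^{-1}(S)$ a \emph{rearrangement} of $S$. It is Morse isotopic to $S$, the pull-back of $\xi$ is adapted to it, and the heights of its zeros are given by $h_1$. By convexity, $S'$ is determined by $h_1$ up to level-preserving isotopy, and a rearrangement of $S'$ is a rearrangement of $S$.

\begin{lemma}\label{lem:rearrange}
Assign a number $w(p)$ to each zero, equal to $h(p)$ if $p$ is a critical point of $h$ and interior to the range of $h$ otherwise. Suppose that $w(p)<w(q)$ whenever a trajectory runs from $p$ to $q$. Then some ordering takes the value $w(p)$ at each zero $p$.
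\end{lemma}

\begin{proof}
First lower the zeros with $w(p)<h(p)$, in increasing order of $w$. When the turn of $p$ comes, every zero with a trajectory to $p$ already lies below $w(p)$. So the part of the descending set of $p$ above a level slightly lower than $w(p)$ is a compact half-disk. Milnor's modification~\cite[Theorem~4.1]{Mil}, made in a thin neighborhood of this half-disk, lowers $p$ to $w(p)$ and affects no other zero; cf.~\cite[Section~4]{BP}. Then raise the zeros with $w(p)>h(p)$ in the same way, in decreasing order of $w$.
\end{proof}

\begin{lemma}\label{lem:normal}
Every Morse submanifold has a normal rearrangement. Suppose $(S_t,\xi_t)$ is a generic path in which no trajectory joins two zeros of weight $n/2$. Then any normal rearrangements of its two ends are isotopic through normal submanifolds.
\end{lemma}

\begin{proof}
Choose an increasing function $\lambda$ with values below the middle level that fixes the critical values of $h$ of weight less than $n/2$. Set $w(p)=\lambda(h(p))$ for the zeros of weight less than $n/2$. Treat those of weight greater than $n/2$ symmetrically, and send the rest to the middle level. If no trajectory decreases weight or joins two zeros of weight $n/2$, then Lemma~\ref{lem:rearrange} applies. This proves the first claim, and it gives a normal ordering at each time of the path.

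An ordering at time $t_0$ is also an ordering at nearby times, by (2) and compactness. Adding small multiples of bump functions keeps the saddles on the middle level. Since the normal orderings form a convex set, a partition of unity in $t$ produces a path of them with any given ends.
\end{proof}

\subsection{Births}
A \emph{chart} at a regular point of $h|_S$ is a coordinate ball in which $S=\{y=z=0\}$ and $h=c+x_1+y$. An \emph{elementary birth} replaces $S$, in a chart, with the graph $\{y=f(x),\,z=0\}$. Here, $f$ is compactly supported, and $x_1+f(x)$ has exactly two critical points, both nondegenerate.

\begin{lemma}\label{lem:births}
Isotopic normal submanifolds are joined by a finite sequence of normal submanifolds in which consecutive terms are Morse isotopic or differ by an elementary birth.
\end{lemma}

\begin{proof}
By a dimension count, the isotopy $S_t$ can be made to miss the critical points of $h$. Pushing $S_t$ along the gradient realizes any small perturbation of $h|_{S_t}$. By~\cite{Cerf}, we may therefore assume that $S_t$ is Morse except at finitely many births and deaths.

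At such a time, there are coordinates with $S_t=\{y=z=0\}$ and $h=c+x_1^3\pm x_2^2+y$, where $x_2$ is omitted if $n=3$. Up to Morse isotopy, the submanifolds $S_-$ and $S_+$ on the two sides of the event are locally the graphs $y=\epsilon x_1$ and $y=\epsilon x_1(1-2\rho(x))$. Here, $\rho$ is a bump function of small support equal to one near the origin, and $\epsilon>0$ is small. Taking $x_1^3+\epsilon x_1\pm x_2^2$ and $y-\epsilon x_1$ as new coordinates in place of $x_1$ and $y$ shows that $S_+$ is an elementary birth on $S_-$.

Replacing $f(x)$ with $rf(x/r)$ for small $r$ shrinks an elementary birth by a Morse isotopy. Charts extend along any path of regular points in a Morse isotopy, by the implicit function theorem. So we can carry the shrunken birth along a Morse isotopy from $S_-$ to a normal submanifold $S'$. Each component of the set of regular points of $h|_{S'}$ meets the middle level, so we can then carry the birth to that level. There, we adjust its height so that the result is normal. This result is Morse isotopic to $S_+$.
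\end{proof}

The following is well known for links~\cite{Zup}. We need it for tangles.

\begin{proposition}\label{prop:3D}
One-manifolds in bridge position in $N$ that are isotopic rel-$\partial$ have a common finger perturbation, up to $\Sigma$--isotopy.
\end{proposition}

\begin{proof}
We may assume both are normal, and apply Lemma~\ref{lem:births}. No zero has weight $3/2$. So by Lemma~\ref{lem:normal}, Morse isotopic terms are isotopic through normal one-manifolds, hence $\Sigma$--isotopic. The births constructed above are finger perturbations. Now apply Lemma~\ref{lem:finger}.
\end{proof}

\begin{remark}\label{rmk:standard}
Suppose the patches of $\Ff$ are as in (F2), but no polygon systems are given. Then $\Tt_i\cup\Tt_{i+1}$ is isotopic in $H_i\cup H_{i+1}$ to the split union of an unlink and a copy of $\beta_i$. This one-manifold has a bridge position with a polygon system: use small 1--bridge unknots, and push the strands of $\beta_i$ toward the binding. By Proposition~\ref{prop:3D}, $\Tt_i\cup\Tt_{i+1}$ has a polygon system after finger perturbation. Finger $j$--perturbations of $\Ff$ with $j\ne i$ realize this, and finger perturbations preserve the existence of polygon systems. So Theorem~\ref{thm:main} also holds if polygon systems are left out of the definition.
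\end{remark}

\section{Banded graphs}\label{sec:banded}

\subsection{Band moves}
A \emph{banded graph} $\Lambda\subset M$ consists of finitely many disjoint squares and disjoint \emph{edges}, which are arcs or circles. Each corner of a square is the end of one edge, and the edges are otherwise disjoint from the squares. The remaining ends of edges are the points where our fixed braid meets $P_1\cup P_2$. Two opposite sides of each square are labeled $-$, and the other two are labeled $+$.

To \emph{resolve} a square positively or negatively is to replace it with its two sides of that sign. Resolving all squares with the same sign gives one-manifolds $L_-(\Lambda)\subset M_-$ and $L_+(\Lambda)\subset M_+$. A square can be regarded as a thin band in two ways. It is an \emph{upper band} when attached along its $-$ sides to its negative resolution, and a \emph{lower band} when attached along its $+$ sides to its positive resolution. The attaching sides are the \emph{feet}. Unless otherwise stated, banded graphs are considered up to isotopy in $M$.

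A normal surface $\Ff$ determines a banded graph $\Lambda(\Ff)$. Take $\Ff\cap\Phi^{-1}(2)$, and replace each saddle with a small square in its tangent plane, labeled so that $L_-$ and $L_+$ are the cross-sections just below and just above. Isotopies through normal surfaces induce isotopies of $\Lambda(\Ff)$.

We use three \emph{band moves}.
\begin{itemize}
\item A \emph{birth} replaces a short arc of an edge with a small planar kink. The kink has one square, and a loop that joins two adjacent corners. The inverse move is a \emph{death}.
\item A \emph{slide} involves an upper band $u$ and a different lower band $l$, with adjacent feet on an arc $J$ of the underlying one-manifold. In local coordinates, $J$ is the $x$--axis, and $u$ and $l$ leave $J$ in the half-planes $\{y>0,z=0\}$ and $\{y<0,z=0\}$. The foot of $u$ is moved along $J$ past the foot of $l$.
\item A \emph{swim} involves a wide band $w\subset M_-$ with a thin lower band $l_0$ of $\Lambda$ running along one of its long sides. Apart from $l_0$ and its own feet, $w$ misses $\Lambda\cup K$, except that its interior is crossed once, transversely, by either $K$ or an upper band. The move replaces $l_0$ with the thin band $l_1$ along the other long side of $w$. We also allow the symmetric move in $M_+$.
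\end{itemize}

\begin{proposition}\label{prop:moves}
If normal surfaces $\Ff_0$ and $\Ff_1$ are isotopic rel-$\partial$, then $\Lambda(\Ff_0)$ and $\Lambda(\Ff_1)$ are related by band moves.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:births}. In an elementary birth, $x_1+f(x)$ has one saddle and one extremum. The level curve through the saddle is therefore a line with one loop, which encloses the extremum. It lies in the plane $z=0$ of the level set, so the banded graph changes by a birth.

Now consider a Morse isotopy, with generic adapted fields. By Lemma~\ref{lem:normal}, the banded graph of a normal rearrangement can change only at a time $t_0$ when a trajectory runs from a zero $l$ of weight two to another such zero $u$. The critical points of $\Phi$ of index two lie on a common level, so at least one of $l$ and $u$ is a saddle. By symmetry, assume that $l$ is.

As in Lemma~\ref{lem:normal}, rearrange the surfaces for $t$ near $t_0$ so that they are normal, except that $l$ lies a little below level $2$ and above all minima. Look at a level between $l$ and $2$, very close to $2$, and identify it with $M_-$. We see a cross-section $L_t$ of the surface together with the following:
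\begin{enumerate}
\item the link $K$, cut out by the descending sets of the critical points of index two;
\item disjoint upper bands, along the descending sets of the saddles other than $l$; and
\item a lower band, along the arc $c_t$ cut out by the ascending set of $l$.
\end{enumerate}
For $t\neq t_0$, the arc $c_t$ misses (1) and (2). Raising $l$ to level $2$ then pinches the cross-section along $c_t$. So $L_t$, with all of these bands, is the banded graph of a normal rearrangement.

At $t_0$, the arc $c_t$ passes once, transversely, through $K$ or through the core of the upper band $u$. If it does so at an interior point, the change is a swim. Otherwise, an endpoint of $c_t$ passes an endpoint of the core of $u$. Generically, the two arcs leave $L_{t_0}$ in different normal directions, and the change is a slide.
\end{proof}

\subsection{Expansions}

\begin{definition}
A square $\delta$ of $\Lambda$ is \emph{low} if some closed component of $L_-(\Lambda)$ contains exactly one $-$ side of $\delta$ and bounds a disk in $M_-$ whose interior misses $L_-(\Lambda)\cup\delta$. To \emph{cancel} a low square is to resolve it positively. Symmetrically, \emph{high} squares are defined using $L_+(\Lambda)\subset M_+$, and they are cancelled by resolving them negatively. We write $\Lambda\le\Lambda'$, and call $\Lambda'$ an \emph{expansion} of $\Lambda$, if $\Lambda$ is obtained from $\Lambda'$ by a sequence of cancellations and an isotopy.
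\end{definition}

The cancelling disk of a low square is allowed to meet $K$ and the other squares. The relation $\le$ is transitive, and a birth is an expansion.

If $\Lambda\le\Lambda'$, then we may regard $\Lambda'$ as $\Lambda$ with \emph{extra bands} attached to its edges. Those cancelled as low squares are lower bands, and those cancelled as high squares are upper bands. Cancelling a high square does not change $L_-$, and cancelling a low square does not change $L_+$. This gives the following.
\begin{itemize}
\item[$(*)$] Whether the extra lower bands can be cancelled in a given order depends only on the isotopy class in $M_-$ of their union with $L_-(\Lambda')$. The symmetric statement holds for the extra upper bands, $L_+(\Lambda')$, and $M_+$.
\end{itemize}

\begin{lemma}\label{lem:confluence}
Suppose that $\Lambda_0\le\Lambda_0'$ and that $\Lambda_1$ is obtained from $\Lambda_0$ by one band move. Then $\Lambda_0'$ and $\Lambda_1$ have a common expansion.
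\end{lemma}

\begin{proof}
For a death, $\Lambda_1\le\Lambda_0\le\Lambda_0'$. In the other cases, we will construct $\Lambda_1'$ and $\Lambda''$ with
\[
\Lambda_1\le\Lambda_1'\le\Lambda''\qquad\text{and}\qquad\Lambda_0'\le\Lambda''.
\]

\emph{Births.} Make the kink small, and move it along its edge away from the extra bands. Let $\Lambda_1'=\Lambda''$ be $\Lambda_0'$ with this kink added. One of $L_\pm$ changes by a small isotopy. The other gains a small split unknot, off which any cancelling disk can be pushed. So the extra bands can still be cancelled, and $\Lambda_1\le\Lambda_1'$.

\emph{Swims.} By symmetry, assume $w\subset M_-$. Shrink $w$ toward the union of $l_0$ and an arc from $l_0$ to the crossing. By general position, $w$ then misses the extra bands. Let $\Lambda_1'$ be the result of the same swim on $\Lambda_0'$.

This swim does not change $L_+$ or the extra upper bands. It changes $L_-$ by an isotopy across $w$ in $M_-$, since neither $K$ nor the upper band crossing $w$ is part of $L_-$. This isotopy avoids the extra lower bands. So $\Lambda_1\le\Lambda_1'$, by $(*)$.

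Let $\Lambda''$ be $\Lambda_0'$ with $l_1$ added, so that both $l_0$ and $l_1$ are present. The strip of $w$ between them is bounded by a component of $L_-(\Lambda'')$, and it shows that each of $l_0$ and $l_1$ is low. Cancelling $l_1$ gives $\Lambda_0'$, and cancelling $l_0$ gives $\Lambda_1'$.

\emph{Slides.} Say the foot of $u$ lies to the left of the foot of $l$ on $J$. There may be feet of extra bands between them. Rotate these about $J$, and take a thinner coordinate neighborhood. We may then assume that near $J$ all upper bands are vertical strips in $\{y>0,z=0\}$ and all lower bands are vertical strips in $\{y<0,z=0\}$. Let the upper feet, beginning with that of $u$, lie at $x=a_1<\dots<a_k$. Choose $a_{k+1}$ to the right of all the feet.

Let $\Lambda_1'$ be obtained by moving all $k$ upper feet, in order, to a neighborhood of $a_{k+1}$. This does not change $L_-$ or the lower bands. The lower bands are invisible in $L_+$, so the union of $L_+$ with the extra upper bands changes by an isotopy. By $(*)$, the extra bands can still be cancelled. Doing so leaves $\Lambda_0$ with $u$ slid past $l$, so $\Lambda_1\le\Lambda_1'$.

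To define $\Lambda''$, we insert a ladder into $\Lambda_0'$, in the plane $z=0$. For $1\le j\le k$, let $m_j$ be a small disk centered at $(a_j,1)$, and add $\partial m_j$ to the underlying one-manifold. Shorten the $j$th upper strip so that its foot is on the top of $m_j$. Then add the following upper bands:
\begin{itemize}
\item a \emph{rung} $r_j$, running straight down from $m_j$ to $J$, for each $j$;
\item a \emph{rail} $e_j$, running horizontally from $m_j$ to $m_{j+1}$, for each $j<k$; and
\item a last rail $e_k$, running from $m_k$ to $(a_{k+1},1)$ and then down to $J$.
\end{itemize}
Let $R_j$ be the planar cell of the ladder to the right of $r_j$ and below $e_j$. Its boundary is a component of $L_+(\Lambda'')$, and it contains exactly one $+$ side of $r_j$ and exactly one of $e_j$. Each $\partial m_j$ is a component of $L_-(\Lambda'')$.

There are two ways to take the ladder down. First, cancel each rail $e_j$ as a high square, using $R_j$. Then cancel each rung $r_j$ as a low square, using $m_j$. The $j$th strip is now attached to a small finger of $J$ at $a_j$, so we have recovered $\Lambda_0'$.

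Alternatively, cancel $r_1,\dots,r_k$ in this order as high squares, using $R_1,\dots,R_k$. Then cancel $e_1,\dots,e_k$ in this order as low squares, using for $e_j$ the disk $m_1\cup e_1\cup\dots\cup e_{j-1}\cup m_j$. All $k$ strips are now attached, in order, to one planar finger of $J$ based at $a_{k+1}$. Retracting the finger gives $\Lambda_1'$. Thus, $\Lambda''$ is an expansion of both $\Lambda_0'$ and $\Lambda_1'$.
\end{proof}

\begin{proposition}\label{prop:expansion}
If normal surfaces $\Ff_0$ and $\Ff_1$ are isotopic rel-$\partial$, then $\Lambda(\Ff_0)$ and $\Lambda(\Ff_1)$ have a common expansion.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:moves}, the two graphs are joined by a sequence $\Lambda_0,\dots,\Lambda_r$ whose consecutive terms differ by band moves. Suppose $\Lambda'$ is an expansion of both $\Lambda_0$ and $\Lambda_k$. Lemma~\ref{lem:confluence} gives an expansion of both $\Lambda'$ and $\Lambda_{k+1}$, which is also an expansion of $\Lambda_0$. The claim follows by induction.
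\end{proof}

\section{From banded graphs to bridge trisections}\label{sec:lift}

A banded graph $\Lambda$ is in \emph{bridge position} if its squares lie in small balls in the interior of $C$, and the rest of $\Lambda$ is in bridge position in the complement of these balls. Here, the boundary spheres of the balls count as part of $\partial_-C$. The \emph{spine} of such a graph is the triple
\[
\Lambda\cap H_1\subset H_1,\qquad L_-(\Lambda)\cap C\subset H_2,\qquad L_+(\Lambda)\cap C\subset H_3 .
\]
We say that $\Lambda$ \emph{carries} a bridge trisected surface $\Ff$ if this triple is the spine of $\Ff$, up to isotopy. A finger perturbation of an edge of $\Lambda$ changes the spine by a finger $2$--perturbation. So if $\Lambda$ carries $\Ff$, then every finger perturbation of $\Lambda$ carries a perturbation of $\Ff$.

\begin{lemma}\label{lem:graphs}
Isotopic banded graphs in bridge position have a common finger perturbation, up to $\Sigma$--isotopy of $M$.
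\end{lemma}

\begin{proof}
Keep the squares inside small balls throughout the isotopy. The motion of each ball is described by a path of frames in $M$. Since $M$ is obtained from $C$ by attaching handles of index at least two, these paths can be homotoped, rel endpoints, into the interior of $C$. By general position, the balls stay disjoint during the homotopy. So after changing the first graph by an isotopy supported in the interior of $C$, we may assume that the balls are stationary. Now apply Proposition~\ref{prop:3D} in their complement.
\end{proof}

\begin{lemma}\label{lem:carry}
Every bridge trisected surface has a perturbation $\Ff$ that is carried by a banded graph $\Lambda$ and is isotopic rel-$\partial$ to a normal surface with banded graph $\Lambda$.
\end{lemma}

\begin{proof}
Fix a polygon system for $Z_2$. In each vertical polygon, perturb along a chord joining the two sides that meet on the binding. This leaves a flat polygon and a vertical polygon with one bridge point. In a flat polygon with $2r\ge6$ vertices, perturb along a chord that cuts off three vertices. This leaves a quadrilateral and a $(2r-2)$--gon. Repeating, we reach a surface $\Ff$ whose flat polygons for $Z_2$ are bigons and quadrilaterals, and whose vertical polygons have one bridge point each.

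Push $\Tt_2$ and $\Tt_3$ along their bridge disks into collars of $\partial H_2$ and $\partial H_3$. These collars lie in $C$, where they are identified with each other. The two strands belonging to a bigon can now be taken to coincide. So can the two strands belonging to a vertical polygon, since their page arcs correspond under the flow. For each quadrilateral, push a copy of it into $C$, and join the corners of the copy straight to the original vertices. Label a side of the copy $-$ or $+$ according to whether it is parallel to a shadow of $\Tt_2$ or of $\Tt_3$. Adding $\Tt_1$ gives a banded graph $\Lambda$ in bridge position that carries $\Ff$.

Consider the surface in $\Phi^{-1}[3/2,5/2]$ whose cross-sections are $L_-(\Lambda)$ below level $2$, $\Lambda$ at level $2$, and $L_+(\Lambda)$ above level $2$. Smooth it so that each square becomes a saddle. It meets $H_1\times I$ in a product, and it meets $Z_2$ in disks parallel to the spanning disks of the polygon system. By (F1), $\Ff$ is isotopic to the union of this surface with $\Dd_1$ and $\Dd_3$. By (F2), we can arrange that $\Phi$ has only minima on $\Dd_1$ and only maxima on $\Dd_3$. The result is normal, with banded graph $\Lambda$.
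\end{proof}

\begin{lemma}\label{lem:lift}
If $\Lambda$ carries $\Ff$ and $\Lambda\le\Lambda'$, then $\Lambda'$ is isotopic to a banded graph that carries a perturbation of $\Ff$.
\end{lemma}

\begin{proof}
By induction and symmetry, we may assume that $\Lambda'=\Lambda\cup\delta$, where $\delta$ is a low square, viewed as a lower band. Let $L=L_-(\Lambda)=\Tt_1\cup\Tt_2$, and let $G=L\cup\delta\subset M_-$. We will position $\Lambda'$ so that $\delta$ becomes a perturbing band for $Z_1$.

First, we build a model for $G$. The union of $\delta$ and its cancelling disk is a disk in $M_-$ that meets $L$ in an arc of its boundary, on a component $\ell$ of $L$. Shrinking this disk shows that $G$ is determined by $\ell$, up to isotopy in $M_-$. After a finger perturbation of $\Lambda$, the component $\ell$ contains a flat strand of $\Tt_1$ and a flat strand of $\Tt_2$. Let $\delta_0$ be a perturbing band for $Z_1$ joining these strands. One of the two pieces into which $\delta_0$ cuts the spanning disk lies in $M_-$ and is a cancelling disk. So $G$ is isotopic in $M_-$ to $G_0=L\cup\delta_0$.

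Shrink $\delta_0$ toward the arc $s=\delta_0\cap\Sigma$, and let $B$ be a small ball around it meeting $\Sigma$ in a disk. Then $M_-\setminus B$ inherits a Heegaard splitting, with one new disk in the negative boundary of each compressionbody. The one-manifold $G_0\setminus B$ is in bridge position there. Indeed, each of the two flat strands has been cut into two vertical strands, along an arc in its bridge disk.

Next, we position $\Lambda'$. The isotopy from $G$ to $G_0$ moves a small ball around $\delta$ onto $B$. By general position, this ball can be kept off $K$, so its motion is also induced by an isotopy of $M$. Apply the latter isotopy to $\Lambda'$, and continue to write $G$ for $\Lambda'$ with all squares but $\delta$ resolved negatively. Now $\delta=\delta_0$, and $G$ is isotopic to $G_0$ in $M_-$ rel $B$. Keeping $B$ fixed, move the other squares into small balls in $C$. Then use Lemma~\ref{lem:normal} to put the rest of $\Lambda'$ in bridge position in the complement, in $M$, of these balls and $B$.

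Filling the balls back in joins the vertical strands that end on them by standard arcs and squares, and filling in $\nu(K)$ keeps trivial tangles trivial. So each of the following is in bridge position:
\begin{enumerate}
\item the one-manifold $G\setminus B$ in $M_-\setminus B$;
\item the graph $\Lambda^\flat$ obtained from $\Lambda'$ by resolving $\delta$ positively; and
\item the graph $\Lambda^\sharp$ obtained from $\Lambda'$ by pushing $\delta$ slightly into $C$.
\end{enumerate}
The bridge points of (1) and (2) are the points of $\Lambda'\cap\Sigma$ outside $B$. A finger perturbation of $\Lambda'$ at such a point is a finger perturbation of all three.

Finally, we perturb. The graph $\Lambda^\flat$ is isotopic to $\Lambda$. By Lemma~\ref{lem:graphs}, after finger perturbing $\Lambda'$, we may assume that $\Lambda^\flat$ is $\Sigma$--isotopic to a finger perturbation of $\Lambda$. Hence, $\Lambda^\flat$ carries a perturbation $\Ff^\flat$ of $\Ff$, and this remains true under further finger perturbation. By Proposition~\ref{prop:3D} in $M_-\setminus B$, we may also assume that $G$ is $\Sigma$--isotopic, rel $B$, to a finger perturbation of $G_0$. Finger perturbations only add vertices at the corners of polygons, so $\delta_0$ remains a perturbing band under them. Therefore, $\delta$ is a perturbing band for the sector $Z_1$ of $\Ff^\flat$.

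Compare the spines of $\Lambda^\flat$ and $\Lambda^\sharp$. The first two tangles of $\Lambda^\sharp$ are those of $\Lambda^\flat$, surgered along $\delta$. The third is that of $\Lambda^\flat$, together with the $+$ side of $\delta$ that was pushed across $\Sigma$, which is a copy of $s$. This is the elementary perturbation of Definition~\ref{def:pert}. So $\Lambda^\sharp$ carries a perturbation of $\Ff$, and it is isotopic to $\Lambda'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and consequences}\label{sec:proof}

We can now assemble the preceding lemmas.

\begin{theorem}\label{thm:main}
Let $\T$ be a trisection of a compact, connected, orientable four-manifold $X$, and let $\Ff_0$ and $\Ff_1$ be bridge trisected with respect to $\T$. Then $\Ff_0$ and $\Ff_1$ are isotopic rel-$\partial$ if and only if they have a common perturbation.
\end{theorem}

\begin{proof}
Surfaces with a common perturbation are isotopic rel-$\partial$ by Lemma~\ref{lem:pert}.

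Conversely, suppose they are isotopic rel-$\partial$. By Lemma~\ref{lem:carry}, after perturbing, each $\Ff_j$ is carried by a banded graph $\Lambda_j$ and is isotopic to a normal surface with that banded graph. By Proposition~\ref{prop:expansion}, $\Lambda_0$ and $\Lambda_1$ have a common expansion $\Lambda$. By Lemma~\ref{lem:lift}, $\Lambda$ is isotopic, for each $j$, to a banded graph $\Lambda_j'$ that carries a perturbation of $\Ff_j$. By Lemma~\ref{lem:graphs}, $\Lambda_0'$ and $\Lambda_1'$ become $\Sigma$--isotopic in $M$ after finger perturbation. Thus, $\Ff_0$ and $\Ff_1$ have perturbations with isotopic spines. By (F1), these perturbations are related by an isotopy that fixes $\partial X$ and preserves the sectors.
\end{proof}

\subsection{Moving the boundary through braids}

\begin{corollary}\label{cor:braided}
Suppose that bridge trisected surfaces $\Ff_0$ and $\Ff_1$ are isotopic through surfaces with braided boundary. Then they have perturbations that are related by an isotopy of $X$ preserving the sectors, but not necessarily fixing $\partial X$.
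\end{corollary}

\begin{proof}
The isotopy of the boundary braid extends to an isotopy of $\partial X$ that preserves every page and is fixed near the binding. Extend this over a collar to an isotopy of $X$ preserving the sectors. It carries $\Ff_0$ to a bridge trisected surface that is isotopic to $\Ff_1$ rel-$\partial$, so Theorem~\ref{thm:main} applies.
\end{proof}

By~\cite[Proposition~4.3]{M}, tri-plane diagrams of isotopic bridge trisections in $B^4$ are related by \emph{tri-plane moves}, namely interior Reidemeister moves, core transpositions, and page transpositions. So Corollary~\ref{cor:braided} gives the following.

\begin{corollary}\label{cor:triplane}
Suppose two tri-plane diagrams describe surfaces in $B^4$ that are isotopic through surfaces with braided boundary. Then, after each is perturbed, they are related by tri-plane moves.
\end{corollary}

\subsection{Vertical patches must be perturbed}
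The interior perturbations of~\cite[Subsection~9.2]{M} are Whitney perturbations of flat patches and finger perturbations. Theorem~\ref{thm:main} would fail with only these, even if their inverses were allowed.

\begin{proposition}\label{prop:vertical}
The trivial disk in $B^4$ has two bridge trisections filling the same 1--braid that are not related by Whitney perturbations of flat patches, finger perturbations, and their inverses.
\end{proposition}

\begin{proof}
Call a bridge point \emph{exposed} if all three patches containing it are vertical. When a flat patch is cut, both pieces are flat, so the new bridge points are not exposed and the old ones keep their status. In a finger perturbation at $x$, the points $x$ and $x'$ lie on a new flat patch, and $x''$ is exposed exactly when $x$ was. So the listed moves preserve the number of exposed points.

The 0--bridge trisection of the trivial disk has one bridge point, which is exposed. Perform a finger 2--perturbation there, and then a finger 3--perturbation at the resulting exposed point. The boundary of the vertical patch in $Z_1$ now passes through five bridge points $x_1,\dots,x_5$, in order from $P_1$ to $P_2$. The strand $x_1x_2$ of $\Tt_2$ lies on a flat patch in $Z_2$, and the strand $x_4x_5$ of $\Tt_1$ lies on a flat patch in $Z_3$. Only $x_3$ is exposed.

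Perturb along a chord joining the shadows of these two strands. Then $x_3$ lies on a flat patch in $Z_1$, and both new bridge points lie on the flat patch in $Z_2$. By Lemma~\ref{lem:pert}, we have a bridge trisection of the same disk, filling the same braid, with no exposed point.
\end{proof}

\end{document}
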